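\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\cC{{\mathcal{C}}}
\def\cE{{\mathcal{E}}}
\def\cH{{\mathcal{H}}}
\def\cO{{\mathcal{O}}}
\def\cX{{\mathcal{X}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\Tr{\mathop{\mathrm{Tr}}}
\def\Im{\mathop{\mathrm{Im}}}
\def\Re{\mathop{\mathrm{Re}}}
\def\be{{\mathbf{e}}}
\def\bk{{\mathbf{k}}}
\def\bx{{\mathbf{x}}}
\def\by{{\mathbf{y}}}
\def\bz{{\mathbf{z}}}
\def\tn{{\tilde{n}}}
\def\tU{{\tilde{U}}}
\def\hm{{\hat{m}}}
\def\hbx{{\hat{\mathbf{x}}}}
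\def\hby{{\hat{\mathbf{y}}}}
\def\hxi{{\hat{\xi}}}
\def\hphi{{\hat{\phi}}}
\def\spin{{\{\uparrow,\downarrow\}}}
\def\ua{{\uparrow}}
\def\da{{\downarrow}}
\def\g{{\gamma}}
\def\G{{\Gamma}}
\def\D{{\Delta}}

\begin{document}

\title{A Short Proof of Exponential Decay of Correlation Functions\\
in Many-Electron Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kashima proved that the equal-time correlation functions of weakly interacting
lattice electrons at positive temperature have a thermodynamic limit, and that
this limit is exponentially small in the separation of the center of the
electrons from the center of the holes. We give a short proof, with a weaker
assumption on the interaction and a stronger bound. Moving the interaction away
from the observable along an auxiliary coordinate yields a closed linear
equation for the correlation functions. The operator in this equation is a
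contraction in a weighted supremum norm, and both the limit and the decay follow
from its geometric series. Neither Grassmann integrals nor tree formulas are
needed.
\end{abstract}

\section{Introduction}
A thermal correlation function of electrons on a finite lattice is a ratio of
two traces, each exponentially large or small in the volume. To learn anything
about the infinite system one has to estimate this ratio uniformly in the
volume.

In one and two dimensions symmetry alone gives decay estimates. Koma and Tasaki
\cite{KT}, adapting the complex rotations of McBryan and Spencer \cite{MS},
obtained them for Hubbard models at any coupling. Kashima \cite{K} combined the
local $U(1)$-invariance of the interaction with perturbation theory and treated
all dimensions at weak coupling. He proved that the thermodynamic limit exists
and decays exponentially, with explicit constants, for many-body interactions
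which are merely summable. His proof discretizes the imaginary time, passes to
Grassmann integrals, and bounds their Taylor coefficients by the tree formula of
\cite{SW} and Cayley's theorem. The decay is extracted from multiple contour
integrals. The thermodynamic limit takes a second analysis of the tree
expansion, and the sharper theorem for the Hubbard model takes a separate
combinatorial count.

In this paper we derive both theorems of \cite{K} from one linear equation. We
give each argument of the covariance an extra coordinate $r\ge0$, its height,
and multiply the covariance by $e^{-|r-r'|}$. The observable stays where it is
and the interaction is raised to infinite height, where it cancels against the
partition function. The fundamental theorem of calculus then gives
$$S=G+KS,$$
where $S$ is the family of interacting correlation functions, $G$ is the free
family, and $K$ attaches a single interaction vertex by a single covariance. A
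direct estimate shows that $\|K\|\le1/2$. The volume-independent bound, the
thermodynamic limit and the decay are all read off from $S=\sum_NK^NG$. From
many-body theory we quote only Dyson's series and Wick's theorem. The required
bounds on the covariance are proved here.

The ingredients have a history. Our height is a reparametrization of the
successive interpolations of Battle, Brydges and Federbush
\cite{BF,BaF,B}, whose compatibility with Gram bounds underlies the Fermionic
tree expansions \cite{L,AR,SW}. Writing out the powers of $K$ would produce an
expansion of that kind, and the integral \eqref{eq_key_integral} is a form of
the classical device for summing over ordered trees \cite{GJS,BF}. What we add
is that a single interpolation step closes on the normalized correlation
functions, and a norm in which this step contracts. The idea of bounding
Fermionic correlation functions by a geometric series is due to Feldman,
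Kn\"orrer and Trubowitz \cite{FKT}, whose work is the closest to ours. Their
operator is built from a Wick-ordered exponential and attaches arbitrarily many
vertices at once. Our determinant bound is a variant of that of Pedra and
Salmhofer \cite{PS}, which was extended to complex dispersion relations in
\cite{K}. We use their representation by the Cauchy distribution and finish with
a Fock space argument. Such arguments appear in \cite[Appendix B]{FKT2} and
\cite{BP}.

There are more recent treatments of the convergence problem. The works
\cite{DS,CR} rest on tree-determinant formulas. Polchinski's nonlinear equation
for the effective action has been controlled by Hamilton--Jacobi majorants
\cite{KMS} and by binary trees \cite{OS}, and Grassmann measures have been
constructed by stochastic analysis \cite{ABDG,DFG}. The contraction argument of
\cite{FF} works directly with operators, but assumes a coupling which is
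exponentially small in the inverse temperature. The proof below involves no
effective action, no truncated expectations and no counting of graphs.

Section \ref{sec_model} contains the model and the results. In Section
\ref{sec_formulation} we write the correlation functions as series of
determinants and introduce the height. In Section \ref{sec_bounds} we derive the
linear equation and estimate its operator. In Section \ref{sec_decay} we prove
the bounds on the covariance and conclude.

\section{Model Hamiltonians and main results}\label{sec_model}
The setting is that of \cite{K}. We write $1_P$ for the indicator of a
proposition $P$. For $\bx\in\R^d$ we set $|\bx|:=\sum_{b=1}^d|x_b|$, and
$\|\bx\|_{\R^d}$ is the Euclidean norm.

\subsection{The Hamiltonian operator}
Let $\G:=(\Z/L\Z)^d$ and $\G^*:=((2\pi\Z/L)/2\pi\Z)^d$. On the Fermionic Fock
space over $\G\times\spin$ we consider $H=H_0+V$. The free part is
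\begin{align*}
H_0&:=\sum_{\bx,\by\in\G}\sum_{\xi\in\spin}\frac1{L^d}\sum_{\bk\in\G^*}
e^{i\<\bk,\bx-\by\>}E_\bk\,\psi^*_{\bx\xi}\psi_{\by\xi},\\
E_\bk&:=-2t\sum_{b=1}^d\cos k_b-4t'\sum_{1\le b<b'\le d}\cos k_b\cos k_{b'}-\mu,
\end{align*}
where $t,t',\mu\in\R$ and $\tau:=|t|+2(d-1)|t'|>0$. It describes nearest and
next-to-nearest neighbor hopping.

For $l\in\{1,\cdots,\tn\}$ let $U_l(X,\Xi,\Phi)$ be a complex function of
$X=(\bx_1,\cdots,\bx_l)\in(\Z^d)^l$ and of $\Xi=(\xi_1,\cdots,\xi_l)$,
$\Phi=(\phi_1,\cdots,\phi_l)\in\spin^l$, such that
$\overline{U_l(X,\Xi,\Phi)}=U_l(X,\Phi,\Xi)$. For $l\ge2$ we assume that $U_l$
is invariant under a common translation of $\bx_1,\cdots,\bx_l$. Let $\bx^L$ be
the representative of $\bx$ modulo $L\Z^d$ in
$\Lambda_L:=\{-\lfloor L/2\rfloor,\cdots,-\lfloor L/2\rfloor+L-1\}^d$. The
periodized coefficients are $U_{L,1}(\bx,\xi,\phi):=U_1(\bx^L,\xi,\phi)$ and
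$$U_{L,l}(X,\Xi,\Phi):=
U_l\big(((\bx_1-\bx_l)^L,\cdots,(\bx_{l-1}-\bx_l)^L,\mathbf0),\Xi,\Phi\big)
\quad(l\ge2).$$
The interaction is the self-adjoint operator
$$V:=\sum_{l=1}^{\tn}\sum_{X\in\G^l}\sum_{\Xi,\Phi\in\spin^l}
U_{L,l}(X,\Xi,\Phi)\,\psi^*_{\bx_1\xi_1}\cdots\psi^*_{\bx_l\xi_l}
\psi_{\bx_l\phi_l}\cdots\psi_{\bx_1\phi_1}.$$

\subsection{Main results}
The size of the interaction is measured by
$$\|U_l\|_l:=\max_{1\le j\le l}\ \sup_{(\bx,\xi)\in\Z^d\times\spin}\
\sum_{X\in(\Z^d)^l}\sum_{\Xi,\Phi\in\spin^l}
1_{(\bx_j,\xi_j)=(\bx,\xi)}|U_l(X,\Xi,\Phi)|.$$
By translation invariance this is the norm used in \cite{K}. For $\beta>0$ set
$\<\cO\>_L:=\Tr(e^{-\beta H}\cO)/\Tr e^{-\beta H}$. Define $a,\g>0$ by
\begin{equation}\label{eq_a}
\sinh a=\frac{\pi}{4\beta\tau},\qquad \g:=\frac a{2d}.
\end{equation}
The constant denoted by $F_{t,t',d}(\pi/(2\beta))$ in \cite{K} is $F:=e^a$.

Take any $\hm\in\N$, $\hbx_j,\hby_j\in\Z^d$ and $\hxi_j,\hphi_j\in\spin$
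$(1\le j\le\hm)$. Reading the sites in the operators modulo $L$, put
$$\cO:=\psi^*_{\hbx_1\hxi_1}\cdots\psi^*_{\hbx_\hm\hxi_\hm}
\psi_{\hby_\hm\hphi_\hm}\cdots\psi_{\hby_1\hphi_1},\qquad
\hat\D:=\sum_{j=1}^\hm\hbx_j-\sum_{j=1}^\hm\hby_j\in\Z^d.$$

\begin{theorem}\label{thm_main}
Assume that
\begin{equation}\label{eq_smallness}
\beta\Big(\coth\frac\g2\Big)^d\sum_{l=1}^\tn l4^l\|U_l\|_l\le\frac13.
\end{equation}
Then $\lim_{L\to\infty}\<\cO\>_L$ exists and
$$\Big|\lim_{L\to\infty}\<\cO\>_L\Big|\le2\cdot4^\hm e^{-\g|\hat\D|}.$$
\end{theorem}

The two main theorems of \cite{K} are consequences.

\begin{corollary}[{\cite[Theorems 2.4 and 2.5]{K}}]\label{cor_kashima}
Set $M:=\Big(\dfrac{F^{1/(2e\pi d)}+1}{F^{1/(2e\pi d)}-1}\Big)^d$.
\begin{enumerate}[(i)]
\item If $\sum_{l=1}^\tn l16^l\|U_l\|_l<R/(\beta M)$ with $R\in(0,1)$, then
$\lim_{L\to\infty}\<\cO+\cO^*\>_L$ exists and its modulus is at most
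$$\big(4^{\hm+1}-\hm4^{2\hm+1}\log(1-R)\big)F^{-\frac1{4ed}\|\hat\D\|_{\R^d}}.$$
\item Let $V=U\sum_{\bx\in\G}\psi^*_{\bx\ua}\psi^*_{\bx\da}\psi_{\bx\da}
\psi_{\bx\ua}$ with $U\in\R$, $|U|\le1/(108\beta M)$, and let
$\cO=\psi^*_{\hbx_1\ua}\psi^*_{\hbx_2\da}\psi_{\hby_2\da}\psi_{\hby_1\ua}$. Then
$\lim_{L\to\infty}\<\cO+\cO^*\>_L$ exists and its modulus is at most
$324\,F^{-\frac1{4ed}\|\hat\D\|_{\R^d}}$.
\end{enumerate}
\end{corollary}

Both statements are proved in Subsection \ref{subsec_proof}.

\section{Determinant formulation of the correlation functions}
\label{sec_formulation}

\subsection{The covariance}
For $|u|<\beta$ and $E\in\C$ with $|\Im E|<\pi/\beta$ set
$$c(u,E):=e^{uE}\left(\frac{1_{u\ge0}}{1+e^{\beta E}}
-\frac{1_{u<0}}{1+e^{-\beta E}}\right).$$
Let $\sigma_L$ be the uniform probability measure on $\G^*$, and $\sigma_\infty$
the one on $(\R/2\pi\Z)^d$. For $L\in\N\cup\{\infty\}$, $\bx,\by\in\Z^d$ and
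$s,s'\in[0,\beta)$ the covariance is
\begin{equation}\label{eq_covariance}
C_L(\bx\xi s,\by\phi s'):=\delta_{\xi,\phi}\int d\sigma_L(\bk)\,
e^{i\<\bk,\by-\bx\>}c(s-s',E_\bk).
\end{equation}

A \emph{point} is an element $(\bx,\xi,s,r)$ of
$\Z^d\times\spin\times[0,\beta)\times[0,\infty)$. Its components are called
site, spin, time and height. For $p=(\bx,\xi,s,r)$ and $q=(\by,\phi,s',r')$ put
$$\cC_L(p,q):=e^{-|r-r'|}C_L(\bx\xi s,\by\phi s').$$
A \emph{configuration} $A=(p_1,\cdots,p_n;q_1,\cdots,q_n)$ is a list of
$n=n(A)\ge1$ row points and a list of $n$ column points. We set
\begin{align*}
G_L(A)&:=\det(\cC_L(p_j,q_k))_{1\le j,k\le n},\\
\D(A)&:=\sum_{j=1}^n(\text{site of }p_j)-\sum_{k=1}^n(\text{site of }q_k).
\end{align*}
The product $AB$ of two configurations is formed by concatenating the row lists
and the column lists. The value of $G_L$ on a product does not depend on the
order of the factors.

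The following proposition contains everything we need about the covariance. Its
proof, in Subsections \ref{subsec_determinant} and \ref{subsec_covariance}, is
independent of the rest of the paper.

\begin{proposition}\label{prop_covariance}
For every $L\in\N$, every configuration $A$ and all arguments of the covariance,
\begin{align}
&|G_L(A)|\le2^{n(A)},\qquad|G_\infty(A)|\le2^{n(A)}e^{-2\g|\D(A)|},
\label{eq_det}\\
&|C_\infty(\bx\xi s,\by\phi s')|\le\delta_{\xi,\phi}\,e^{-2\g|\bx-\by|},
\label{eq_decay}\\
&C_L(\bx\xi s,\by\phi s')=\sum_{\bz\in L\Z^d}
C_\infty((\bx+\bz)\xi s,\by\phi s').\label{eq_images}
\end{align}
In particular $G_L(A)\to G_\infty(A)$ as $L\to\infty$.
\end{proposition}

\subsection{The perturbation series}
We use Wick's theorem in the following standard form (see \cite{G} or
\cite[Section 5.2]{BR}). Let $\<\cdot\>$ be the Gibbs state of $H_0$ or the
vacuum state of a Fermionic Fock space. Let $P_1,Q_1,\cdots,P_n,Q_n$ be linear
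combinations of creation and annihilation operators with
$\<P_jP_k\>=\<Q_jQ_k\>=0$ for all $j,k$. If $\Pi$ is obtained from
$P_1Q_1\cdots P_nQ_n$ by a permutation of the factors with sign $\epsilon$, then
\begin{equation}\label{eq_wick}
\<\Pi\>=\epsilon\det(w_{jk})_{1\le j,k\le n},\qquad
w_{jk}:=\begin{cases}\<P_jQ_k\>&\text{if $P_j$ is to the left of $Q_k$ in $\Pi$},\\
-\<Q_kP_j\>&\text{otherwise.}\end{cases}
\end{equation}

Let $L\in\N$. A \emph{vertex} is a tuple $v=(l,X,\Xi,\Phi,s)$, where
$(X,\Xi,\Phi)$ is an argument of $U_l$ and $s\in[0,\beta)$. Placed at height $r$
it gives the configuration $v^r$ with row points $(\bx_j,\xi_j,s,r)$ and column
points $(\bx_j,\phi_j,s,r)$, $1\le j\le l$. The local $U(1)$-invariance of $V$
is expressed by
\begin{equation}\label{eq_neutral}
\D(v^r)=\mathbf0.
\end{equation}
Functions of $v$ which are $L$-periodic in each site are integrated against the
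complex measure
$$\int d\nu_L(v):=\sum_{l=1}^\tn\sum_{X\in\G^l}\sum_{\Xi,\Phi\in\spin^l}
U_{L,l}(X,\Xi,\Phi)\int_0^\beta ds,$$
whose total variation $|\nu_L|$ is finite.

A pair $(A,r)$ is \emph{admissible} if no point of $A$ has height larger than
$r$. Put $Z_L:=\Tr e^{-\beta H}/\Tr e^{-\beta H_0}>0$ and, for admissible
$(A,r)$,
\begin{equation}\label{eq_S}
S_L(A,r):=\frac1{Z_L}\sum_{m=0}^\infty\frac{(-1)^m}{m!}
\int d\nu_L(v_1)\cdots d\nu_L(v_m)\,G_L(Av_1^r\cdots v_m^r).
\end{equation}
By \eqref{eq_det} the series converges absolutely and obeys the
volume-dependent bound
\begin{equation}\label{eq_apriori}
|S_L(A,r)|\le2^{n(A)}Z_L^{-1}\exp(2^\tn|\nu_L|).
\end{equation}

\begin{lemma}\label{lem_series}
Let $\hat A$ have the row points $(\hbx_j,\hxi_j,0,0)$ and the column points
$(\hby_j,\hphi_j,0,0)$, $1\le j\le\hm$. Then $\<\cO\>_L=S_L(\hat A,0)$.
Moreover, for every $r\ge0$,
\begin{equation}\label{eq_Z}
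Z_L=1+\sum_{m=1}^\infty\frac{(-1)^m}{m!}
\int d\nu_L(v_1)\cdots d\nu_L(v_m)\,G_L(v_1^r\cdots v_m^r).
\end{equation}
\end{lemma}

\begin{proof}
Write $B(s):=e^{sH_0}Be^{-sH_0}$ for an operator $B$. Insert Dyson's series
$$e^{-\beta H}=e^{-\beta H_0}\sum_{m=0}^\infty(-1)^m
\int_{\beta>s_1>\cdots>s_m>0}ds_1\cdots ds_m\,V(s_1)\cdots V(s_m)$$
into $\Tr(e^{-\beta H}\cO)$ and $\Tr e^{-\beta H}$. Diagonalizing $H_0$ shows
that, in its Gibbs state, $C_L(\bx\xi s,\by\phi s')$ equals
$\<\psi^*_{\bx\xi}(s)\psi_{\by\phi}(s')\>$ for $s\ge s'$ and
$-\<\psi_{\by\phi}(s')\psi^*_{\bx\xi}(s)\>$ for $s<s'$. The monomials in $V$ and
$\cO$ have the form $P_1\cdots P_lQ_l\cdots Q_1$, which is an even permutation
of $P_1Q_1\cdots P_lQ_l$. So \eqref{eq_wick} turns each term into a determinant
of $C_L$. This is the corresponding value of $G_L$, since all the heights
coincide. It is symmetric in the vertices, so the ordering of the times can be
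replaced by the factor $1/m!$.
\end{proof}

\section{Volume-independent bounds on the determinant formulation}
\label{sec_bounds}

\subsection{The linear equation}
To treat all volumes together we transfer the coefficients to $\Z^d$. Let
$\cX_{L,l}$ be the set of $X\in(\Z^d)^l$ with $\bx_j-\bx_l\in\Lambda_L$ for all
$j$. Put
$$\tU_{L,l}(X,\Xi,\Phi):=1_{X\in\cX_{L,l}}U_{L,l}(X,\Xi,\Phi)\quad(L\in\N),
\qquad\tU_{\infty,l}:=U_l.$$
Thus $\tU_{L,1}=U_{L,1}$, and $\tU_{L,l}=1_{X\in\cX_{L,l}}U_l$ for $l\ge2$. In
both cases
\begin{equation}\label{eq_tU}
\|\tU_{L,l}\|_l\le\|U_l\|_l,\qquad\lim_{L\to\infty}\tU_{L,l}=U_l\
\text{ pointwise.}
\end{equation}

Let $(A,r)$ be admissible, with column points $(\by_k,\eta_k,s_k,r_k)$,
$1\le k\le n$. Given $\rho\ge r$, a vertex $v=(l,X,\Xi,\Phi,s)$ and indices
$j\le l$, $k\le n$, let $A'=A'(v,j,k,\rho)$ be the configuration $Av^\rho$ with
the $j$-th row point of $v^\rho$ and the $k$-th column point of $A$ deleted. The
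pair $(A',\rho)$ is again admissible. For a Borel function $f$ on the admissible
pairs and $L\in\N\cup\{\infty\}$ define
\begin{equation}\label{eq_K}
\begin{split}
(K_Lf)(A,r):=2\int_r^\infty&d\rho\sum_{k=1}^ne^{-(\rho-r_k)}
\sum_{l=1}^\tn\sum_{j=1}^l(-1)^{n+j+k+1}\int_0^\beta ds
\sum_{X\in(\Z^d)^l}\sum_{\Xi,\Phi}\\
&\cdot\tU_{L,l}(X,\Xi,\Phi)\,C_\infty(\bx_j\xi_js,\by_k\eta_ks_k)\,f(A',\rho).
\end{split}
\end{equation}
Lemma \ref{lem_contraction} below shows that this converges absolutely for all
the functions $f$ we use. We regard $G_L$ as a function of $(A,r)$ which does
not depend on $r$.

\begin{lemma}\label{lem_equation}
For every $L\in\N$ we have $S_L=G_L+K_LS_L$.
\end{lemma}

\begin{proof}
Let $\rho\ge r$. Split the matrix defining $G_L(Av_1^\rho\cdots v_m^\rho)$ into
$2\times2$ blocks, separating the points of $A$ from those of the vertices. The
diagonal blocks are square and do not depend on $\rho$. The off-diagonal blocks
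are proportional to $e^{-\rho}$. A term in Leibniz's formula for the determinant
takes the same number $h$ of entries from each off-diagonal block, so it is
proportional to $e^{-2h\rho}$. This has two consequences.

First, as $\rho\to\infty$ the determinant tends to the product of the
determinants of the diagonal blocks. By \eqref{eq_Z} it follows that
$S_L(A,\rho)\to G_L(A)$.

Second, $-\partial_\rho$ multiplies the term by $2h$. The same is achieved by
taking twice the sum, over the lower left block, of each entry times its
cofactor. The entry in the $j$-th row of $v_1=v$ and the $k$-th column of $A$ is
$e^{-(\rho-r_k)}C_L(\bx_j\xi_js,\by_k\eta_ks_k)$, and its cofactor is
$(-1)^{n+j+k}G_L(A'v_2^\rho\cdots v_m^\rho)$. The $m$ vertices contribute
equally to the integral in \eqref{eq_S}, which changes $(-1)^m/m!$ into
$-(-1)^{m-1}/(m-1)!$. Summing over $m$ gives
\begin{equation}\label{eq_flow}
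\begin{split}
-\partial_\rho S_L(A,\rho)=2\sum_{k=1}^ne^{-(\rho-r_k)}\int&d\nu_L(v)
\sum_{j=1}^l(-1)^{n+j+k+1}\\
&\cdot C_L(\bx_j\xi_js,\by_k\eta_ks_k)\,S_L(A',\rho).
\end{split}
\end{equation}
The limit and the derivative may be taken under the sums and integrals, because
$|\nu_L|<\infty$ and all the minors are bounded by $2^{n+m\tn}$, by
\eqref{eq_det}.

Now insert \eqref{eq_images}. The set $\cX_{L,l}$ projects onto $\G^l$, and each
fiber has the form $\{X+(\bz,\cdots,\bz)\mid\bz\in L\Z^d\}$. Both $U_{L,l}$ and
$S_L(A',\rho)$ are constant on the fibers. Hence in \eqref{eq_flow} we may
replace $\sum_{X\in\G^l}U_{L,l}C_L$ by $\sum_{X\in(\Z^d)^l}\tU_{L,l}C_\infty$.
Integrating over $\rho\in[r,\infty)$ proves the claim.
\end{proof}

\subsection{The contraction estimate}
The sum over $k$ in \eqref{eq_K} has $n$ terms, and $n$ is unbounded. We absorb
it by placing
$$W(A,r):=\sum_{k=1}^{n(A)}e^{-(r-r_k)}$$
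in the exponent of the weight. Since $\partial_\rho W(A,\rho)=-W(A,\rho)$ and
$W(A,\rho)\to0$ as $\rho\to\infty$,
\begin{equation}\label{eq_key_integral}
\int_r^\infty d\rho\,W(A,\rho)\,2^{W(A,\rho)}=\frac{2^{W(A,r)}-1}{\log2}.
\end{equation}
For $\kappa\in\{0,\g\}$ define
$$\|f\|_{(\kappa)}:=\sup_{(A,r)\text{ admissible}}
2^{-n(A)-W(A,r)}e^{\kappa|\D(A)|}|f(A,r)|.$$

\begin{lemma}\label{lem_contraction}
Assume \eqref{eq_smallness}.
\begin{enumerate}[(i)]
\item If $L\in\N\cup\{\infty\}$, $\kappa\in\{0,\g\}$ and
$\|f\|_{(\kappa)}<\infty$, then \eqref{eq_K} converges absolutely and
$\|K_Lf\|_{(\kappa)}\le\frac12\|f\|_{(\kappa)}$.
\item If $f_L\to f_\infty$ pointwise and $\sup_L\|f_L\|_{(0)}<\infty$, then
$K_Lf_L\to K_\infty f_\infty$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\|f\|_{(\kappa)}=1$. By the definition of $A'$ and
\eqref{eq_neutral},
$$n(A')=n+l-1,\qquad W(A',\rho)\le W(A,\rho)+l,\qquad
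\D(A')=\D(A)-(\bx_j-\by_k).$$
Together with \eqref{eq_decay} and $\kappa\le\g$ this gives
$$2|C_\infty(\bx_j\xi_js,\by_k\eta_ks_k)f(A',\rho)|\le
2^{n+W(A,\rho)}e^{-\kappa|\D(A)|}\cdot
4^l\delta_{\xi_j,\eta_k}e^{-\g|\bx_j-\by_k|}.$$
For fixed $(\bx_j,\xi_j)$ the sum of $|\tU_{L,l}|$ over its other variables is
at most $\|U_l\|_l$, by \eqref{eq_tU}. The sum over $\bx_j$ gives
$\sum_{\bx\in\Z^d}e^{-\g|\bx|}=(\coth(\g/2))^d$. The variables $s$, $j$ and $k$
give the factors $\beta$, $l$ and $W(A,\rho)$. So by \eqref{eq_smallness} and
\eqref{eq_key_integral},
$$|(K_Lf)(A,r)|\le\frac{2^ne^{-\kappa|\D(A)|}}3
\int_r^\infty d\rho\,W(A,\rho)2^{W(A,\rho)}
\le\frac{2^{n+W(A,r)}e^{-\kappa|\D(A)|}}{3\log2}.$$
Since $3\log2>2$, the claim follows.

(ii) The integrand in \eqref{eq_K} converges pointwise, by \eqref{eq_tU}.
Uniformly in $L$, the function $|\tU_{L,l}|$ is bounded by $|U_l|$ if $l\ge2$
and by the constant $\|U_1\|_1$ if $l=1$. These majorants have finite norm
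$\|\cdot\|_l$. The estimate in (i) with $\kappa=0$ therefore provides an
integrable majorant independent of $L$, and dominated convergence applies.
\end{proof}

\section{Exponential decay of the correlation functions}\label{sec_decay}
We first prove Proposition \ref{prop_covariance} and then the results of Section
\ref{sec_model}.

\subsection{Determinant bound for complex dispersion relations}
\label{subsec_determinant}
\begin{lemma}\label{lem_determinant}
Let $L\in\N\cup\{\infty\}$, and let $\cE$ be a continuous complex function on
$(\R/2\pi\Z)^d$ with $|\Im\cE|\le\pi/(2\beta)$. Define $\cC_L^\cE$ as $\cC_L$,
with $\cE_\bk$ in place of $E_\bk$. Then for all points
$$|\cC_L^\cE(p,q)|\le1,\qquad
|\det(\cC_L^\cE(p_j,q_k))_{1\le j,k\le n}|\le2^n.$$
\end{lemma}

\begin{proof}
The Cauchy distribution $d\chi(\omega):=d\omega/(\pi(1+\omega^2))$ satisfies
$\int d\chi(\omega)e^{iu\omega}=e^{-|u|}$. Hence
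$\lambda:=\Im\cE_\bk+\omega\Re\cE_\bk$ satisfies
\begin{equation}\label{eq_cauchy}
\int d\chi(\omega)\,e^{iu\lambda}=e^{u\cE_\bk}\quad\text{whenever }
u\Re\cE_\bk\le0.
\end{equation}
Define functions $\alpha_\pm$ of $(\bk,\omega)$ by
$$(\alpha_+,\alpha_-):=\begin{cases}
(e^{-i\beta\lambda},\,-1)\big/(1+e^{-\beta\cE_\bk})&\text{if }\Re\cE_\bk\ge0,\\
(1,\,-e^{i\beta\lambda})\big/(1+e^{\beta\cE_\bk})&\text{if }\Re\cE_\bk<0.
\end{cases}$$
The assumption on $\cE$ gives $\Re e^{\pm\beta\cE_\bk}\ge0$, so
$|\alpha_\pm|\le1$. Applying \eqref{eq_cauchy} to $u-\beta$ and $u$ in the first
case, and to $u$ and $u+\beta$ in the second, we find for $|u|<\beta$ that
$$c(u,\cE_\bk)=\int d\chi(\omega)\,e^{iu\lambda}
(1_{u\ge0}\,\alpha_++1_{u<0}\,\alpha_-).$$
Let $\cH:=L^2(d\sigma_L(\bk)d\chi(\omega)d\chi(\omega');\C^2)$, with the inner
product antilinear in its first argument, and let $e_\ua,e_\da$ be the standard
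basis of $\C^2$. To a point $p=(\bx,\xi,s,r)$ assign the unit vector
$g_p:=e^{i(\<\bk,\bx\>-s\lambda+r\omega')}e_\xi$. If $q$ has time $s'$, then
\begin{equation}\label{eq_gram}
\cC_L^\cE(p,q)=1_{s\ge s'}\<g_p,\alpha_+g_q\>_\cH
+1_{s<s'}\<g_p,\alpha_-g_q\>_\cH.
\end{equation}
This proves the first inequality.

On the Fermionic Fock space over $\cH\oplus\cH$, with annihilation and creation
operators $\psi(\cdot)$ and $\psi^*(\cdot)$, put
$$P_j:=\psi(g_{p_j}\oplus0)+\psi^*(0\oplus\overline{g_{p_j}}),\qquad
Q_k:=\psi^*(\alpha_+g_{q_k}\oplus0)-\psi(0\oplus\overline{\alpha_-g_{q_k}}).$$
In the vacuum state $\<P_jP_k\>=\<Q_jQ_k\>=0$, and
$$\<P_jQ_k\>=\<g_{p_j},\alpha_+g_{q_k}\>_\cH,\qquad
-\<Q_kP_j\>=\<g_{p_j},\alpha_-g_{q_k}\>_\cH.$$
Let $\Pi$ be the product of these $2n$ operators, arranged so that the times of
their points do not increase from left to right, with the $P$'s first at equal
times. By \eqref{eq_wick} and \eqref{eq_gram} the determinant equals
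$\pm\<\Pi\>$. The anticommutation relations give $P_j^*P_j+P_jP_j^*=2$ and
$Q_k^*Q_k+Q_kQ_k^*\le2$. So each factor has norm at most $\sqrt2$, and
$|\<\Pi\>|\le2^n$.
\end{proof}

\subsection{Exponential decay of the covariance}\label{subsec_covariance}
\begin{proof}[Proof of Proposition \ref{prop_covariance}]
The first bound in \eqref{eq_det} is Lemma \ref{lem_determinant} with $\cE=E$.

Let $\be_b$ be the $b$-th unit vector of $\R^d$. When the other components of
$\bk$ are real, $E_\bk$ is a real affine function of $\cos k_b$, with slope of
modulus at most $2\tau$. By \eqref{eq_a}, for real $\bk$ and $|\theta|\le a$,
$$|\Im E_{\bk+i\theta\be_b}|\le2\tau\sinh|\theta|\le\frac\pi{2\beta}.$$
The integrand in \eqref{eq_covariance} is therefore holomorphic in $k_b$ near
the strip $|\Im k_b|\le a$, and it is $2\pi$-periodic. Shifting the contour
gives, for points $p,q$ with sites $\bx,\by$,
\begin{equation}\label{eq_shift}
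\cC_\infty(p,q)=e^{\theta\<\be_b,\bx-\by\>}\cC_\infty^\cE(p,q),\qquad
\cE_\bk:=E_{\bk+i\theta\be_b}.
\end{equation}
The exponentials factor out of the rows and columns of a determinant, so Lemma
\ref{lem_determinant} yields
$$|\cC_\infty(p,q)|\le e^{\theta\<\be_b,\bx-\by\>},\qquad
|G_\infty(A)|\le2^{n(A)}e^{\theta\<\be_b,\D(A)\>}.$$
For any $\bz\in\Z^d$ we can choose $b$ and $\theta=\pm a$ such that
$\theta\<\be_b,\bz\>\le-a|\bz|/d=-2\g|\bz|$. This proves \eqref{eq_decay} and
the second bound in \eqref{eq_det}. Finally, \eqref{eq_images} is Poisson's
summation formula for the smooth periodic function $\bk\mapsto c(s-s',E_\bk)$.
With \eqref{eq_decay} it shows that $C_L\to C_\infty$ pointwise.
\end{proof}

\subsection{Proof of the main results}\label{subsec_proof}
\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $L\in\N$. By \eqref{eq_apriori} we have $\|S_L\|_{(0)}<\infty$, and by
\eqref{eq_det} we have $\|G_L\|_{(0)}\le1$. Iterating Lemma \ref{lem_equation}
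and using Lemma \ref{lem_contraction} (i) with $\kappa=0$, we obtain
$$S_L=\sum_{N=0}^\infty K_L^NG_L,\qquad\|K_L^NG_L\|_{(0)}\le2^{-N}.$$
Since $G_L\to G_\infty$ pointwise, Lemma \ref{lem_contraction} (ii) and
induction show that $K_L^NG_L\to K_\infty^NG_\infty$ pointwise for every $N$.
Hence $S_L$ converges pointwise to
$S_\infty:=\sum_{N=0}^\infty K_\infty^NG_\infty$.

By \eqref{eq_det} we also have $\|G_\infty\|_{(\g)}\le1$. So Lemma
\ref{lem_contraction} (i) with $\kappa=\g$ gives $\|S_\infty\|_{(\g)}\le2$. It
remains to evaluate at $(\hat A,0)$. There $S_L(\hat A,0)=\<\cO\>_L$ by Lemma
\ref{lem_series}, while $n(\hat A)=W(\hat A,0)=\hm$ and $\D(\hat A)=\hat\D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_kashima}]
Since $\coth$ decreases on $(0,\infty)$,
$$M=\Big(\coth\frac a{4e\pi d}\Big)^d\ge\Big(\coth\frac\g2\Big)^d.$$
In case (i) the inequality $4^l\le16^l/4$ shows that the left side of
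\eqref{eq_smallness} is less than $R/4<1/3$. In case (ii) the only coefficient
is $U_2=U\delta_{\bx_1,\bx_2}1_{\Xi=\Phi=(\ua,\da)}$, with $\|U_2\|_2=|U|$. The
left side of \eqref{eq_smallness} is then at most $32/108<1/3$.

So Theorem \ref{thm_main} applies in both cases. As
$\<\cO^*\>_L=\overline{\<\cO\>_L}$, the limit exists and
$$\Big|\lim_{L\to\infty}\<\cO+\cO^*\>_L\Big|
\le4^{\hm+1}F^{-\frac1{2d}|\hat\D|}
\le4^{\hm+1}F^{-\frac1{4ed}\|\hat\D\|_{\R^d}}.$$
This gives (i) because $\log(1-R)<0$, and (ii) because $4^3\le324$.
\end{proof}

\begin{remark}
At low temperature \eqref{eq_smallness} allows interactions of order
$\beta^{-d-1}$, as in \cite{K}. The same proof gives a little more. The factor
$(\coth(\g/2))^d$ enters only as a bound on
$\sum_\bx e^{\g|\bx|}|C_\infty(\bx\xi s,\mathbf0\xi s')|$. Since
$|c(u,\cE_\bk)|\le1$, Parseval's identity applied to \eqref{eq_shift}, for the
$2d$ choices of $b$ and $\theta=\pm a$, gives
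$\sum_\bx e^{4\g|\bx|}|C_\infty(\bx\xi s,\mathbf0\xi s')|^2\le2d$. By the
Cauchy--Schwarz inequality that factor can thus be replaced by
$\sqrt{2d}\,(\coth\g)^{d/2}$, which allows interactions of order
$\beta^{-d/2-1}$.
\end{remark}

\end{document}
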